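# Online Learning and Iterated Reductions: Density of Hard Sets under Adaptive Set Queries

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hitchcock proved that, for every $\alpha<1$, the languages that reduce to a nondense set with $n^\alpha$ adaptive queries form a class of p-dimension 0. We show that this remains true when each query is a conjunction of polynomially many membership questions. Moreover, $n^\beta$ of the queries may be disjunctions, provided $\alpha+\beta<1$. Consequently, every set that is hard for E under Turing reductions receiving at most $n^\alpha$ negative answers ($\alpha<1$), or at most $n^\alpha$ positive answers ($\alpha<1/2$), is dense, however many queries are made. These results extend work of Hitchcock (2007) and of Harkins and Hitchcock (2011).

## 1 Introduction

We give an online algorithm that learns adaptive computations with conjunctive and disjunctive access to an unknown small set. We then use it to prove density lower bounds for hard sets.

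### 1.1 Online Learning and Dimension

Hitchcock [10] showed that a class has p-dimension 0 if its members can be learned in exponential time with $o(2^n)$ mistakes. His applications, and those of Harkins and Hitchcock [9], rely on Winnow [14] and other algorithms for learning disjunctions or halfspaces.

Adaptive disjunctive queries present an obstacle to this approach. With $O(\log n)$ of them, a machine can locate the first member of its oracle in a list of polynomial length. This captures the function ODD-MAX-BIT, which has no sign representation of low degree and small weight [2]. It also captures decision lists of equalities, which have large sign rank [6].

Our learner instead takes a weighted vote among rules that usually abstain. The main work is to show that every long sequence of examples has a large, nearly monochromatic subsequence that can be picked out online from a short description. This is in the spirit of the large monochromatic rectangles found by Impagliazzo and Williams [12] for communication protocols with NP queries.

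### 1.2 Density of Hard Sets

A language $S$ is *dense* if, for some $\epsilon>0$, we have $|S_{\le n}|>2^{n^\epsilon}$ for all large $n$. Hard sets for $\mathrm E=\mathrm{DTIME}(2^{O(n)})$ have been proved dense under a succession of reducibilities.

1. Watanabe [20] treated conjunctive, disjunctive, and $O(\log n)$-query truth-table reductions.
2. Lutz and Mayordomo [16] treated $n^\alpha$ nonadaptive queries for $\alpha<1$. Fu [8] and Lutz and Zhao [17] treated $n^\alpha$ adaptive queries for $\alpha<1/2$.
3. Hitchcock [10] proved that $\mathrm P_{n^\alpha\text{-T}}(\mathrm{DENSE}^c)$ has p-dimension 0 for every $\alpha<1$. Hitchcock, Sekoni, and Shafei [11] still list this as the best result for E.
4. Harkins and Hitchcock [9] obtained p-dimension 0 for majority reductions, and for bounded-query truth-table reductions composed with conjunctive reductions.

Our main result, Theorem 5.1, allows $n^\alpha$ adaptive queries of the forms "$Q\subseteq S$?" and "$Q\cap S\ne\emptyset$?". At most $n^\beta$ may have the second form, where $\beta\le\alpha$ and $\alpha+\beta<1$. Its two extreme cases are

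$$\dim_{\rm p}\big(\mathrm P_{n^\alpha\text{-T}}(\mathrm P_{\rm c}(\mathrm{DENSE}^c))\big)=0\qquad(\alpha<1),$$

$$\dim_{\rm p}\big(\mathrm P_{n^\alpha\text{-T}}(\mathrm P_{\rm d}(\mathrm{DENSE}^c))\big)=0\qquad(\alpha<1/2).$$

The first contains item 3, by taking each $Q$ to be a singleton, and it contains the second result of item 4. It also shows that only the *negative answers* need to be counted in Hitchcock's theorem.

We do not reach every $\alpha<1$ in the disjunctive case. When the outer reduction is nonadaptive we do, even for threshold queries. That simpler result, which contains both parts of item 4, is proved in Section 4.

## 2 Preliminaries

Logarithms are to base 2. For a language $S$, the set of its members of length at most $n$ is $S_{\le n}$. The class of languages that are not dense is $\mathrm{DENSE}^c$, and SPARSE is the class of those for which $|S_{\le n}|$ is polynomially bounded.

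If $S\in\mathrm{DENSE}^c$, $p$ is a polynomial, and $\epsilon>0$, then

$$|S_{\le p(n)}|\le 2^{n^\epsilon}\quad\text{for infinitely many }n.\tag{2.1}$$

Indeed, choose $a\ge 1$ with $p(n)\le n^a$ for $n\ge2$. Infinitely many $m$ satisfy $|S_{\le m}|\le2^{m^{\epsilon/(2a)}}$, and for large such $m$ we may take $n=\lfloor m^{1/a}\rfloor$.

### 2.1 Polynomial-Time Reductions

For a reducibility $\le^{\rm p}_\tau$ and a class $\mathcal D$, the languages that reduce to some member of $\mathcal D$ form the class $\mathrm P_\tau(\mathcal D)$. The subscripts $q(n)$-T and $q(n)$-tt denote $q(n)$ adaptive and nonadaptive queries, respectively. Oracle machines are clocked, so they run in polynomial time on every sequence of answers.

- A *threshold reduction* ($\le^{\rm p}_{\rm th}$) to $S$ computes a set $Q$ and an integer $t$, and accepts if $|Q\cap S|\ge t$. Conjunctive reductions ($\le^{\rm p}_{\rm c}$, with $t=|Q|$), disjunctive reductions ($\le^{\rm p}_{\rm d}$, with $t=1$), and majority reductions are special cases.
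- A *$(q(n),r(n))$-reduction* to $S$ adaptively asks at most $q(n)$ queries, each given by an explicit list $Q$ of strings. A query is either *conjunctive*, asking whether $Q\subseteq S$, or *disjunctive*, asking whether $Q\cap S\ne\emptyset$. At most $r(n)$ queries are disjunctive.

### 2.2 Resource-Bounded Dimension

An *$s$-gale* is a function $d:\{0,1\}^*\to[0,\infty)$ with $d(w0)+d(w1)=2^sd(w)$. The *p-dimension* $\dim_{\rm p}(X)$ of a class $X$ is the infimum of those $s$ for which some polynomial-time $s$-gale is unbounded along the characteristic sequence of each member of $X$ [15]. Requiring the gale to tend to infinity gives *strong p-dimension* [1].

Both dimensions are monotone under inclusion. A class of p-dimension 0 has p-measure 0, while $\dim_{\rm p}(\mathrm E)=1$.

### 2.3 Online Mistake-Bound Model of Learning

A *concept class* is a collection of subsets of a universe $U$. An unknown target is chosen from the class. The learner receives examples from $U$ in an arbitrary order, predicts whether each belongs to the target, and then sees the truth. Its *mistake bound* is the worst-case number of wrong predictions. Running time is measured per example.

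## 3 Learning and Dimension

We use the following case of Hitchcock's theorem, in which the reduction to the concept class is the identity.

**Theorem 3.1** ([10, Theorem 3.1]). *Fix $c$. Let $X$ consist of the languages $L$ for which there are concept classes $\mathcal C_n$ over $\{0,1\}^{\le n}$ such that*

1. *one algorithm, given $n$, learns $\mathcal C_n$ in time $O(2^{cn})$ with $o(2^n)$ mistakes, and*
2. *$L_{\le n}\in\mathcal C_n$ for infinitely many $n$.*

*Then $X$ has p-dimension 0. If condition 2 is required for all but finitely many $n$, the resulting class has strong p-dimension 0.*

**Definition.** A *selector* consists of a label in $\{0,1\}$ and a rule that selects some indices of a sequence of examples $x_1,x_2,\dots$. Whether $t$ is selected may depend only on $x_1,\dots,x_t$.

The next lemma uses the version of Winnow for abstaining experts studied by Blum [4].

**Lemma 3.2.** *Let $\mathcal C$ be a concept class, fix $K\ge2$ selectors, and let $N\ge8G\log K$. Suppose that for every target in $\mathcal C$ and every sequence of $N$ examples, some selector selects at least $N/G$ indices and its label is correct on at least $3/4$ of them.*

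*Then $\mathcal C$ can be learned with fewer than $N$ mistakes. Each example requires $K$ selector evaluations on sequences of length at most $N$, and $\mathrm{poly}(K,N)$ further time.*

*Proof.* Each selector starts with weight 1. The learner stores the examples $x_1,\dots,x_{t-1}$ on which it has erred. Given $x$, it predicts the weighted majority of the labels of those selectors that select the last index of $(x_1,\dots,x_{t-1},x)$.

After a mistake it sets $x_t=x$. It multiplies the weights of the correct voters by $3/2$ and those of the incorrect voters by $1/2$. The incorrect voters had at least as much weight as the correct ones, so the total weight never exceeds $K$.

Suppose that $N$ mistakes occur. Apply the hypothesis to $x_1,\dots,x_N$, obtaining a selector that voted on $v\ge N/G$ of these mistakes. Its weight is at least

$$(3/2)^{3v/4}(1/2)^{v/4}=(27/16)^{v/4}>2^{v/8}\ge K,$$

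a contradiction. □

## 4 Nonadaptive Reductions

For nonadaptive queries, halfspaces suffice. The polynomial below comes from the closure properties of PP proved by Beigel, Reingold, and Spielman [3] and by Fortnow and Reingold [7], which build on Newman [18].

**Theorem 4.1.** *For all $\alpha<1$, $\mathrm P_{n^\alpha\text{-tt}}(\mathrm P_{\rm th}(\mathrm{DENSE}^c))$ has p-dimension 0.*

*Proof.* We may assume that $\alpha$ is rational. Let $L$ reduce to a nondense $S$ in this way, in time $p(n)$. Fix a rational $\epsilon\in(0,1-\alpha)$, and put $q=\lceil n^\alpha\rceil$.

An input $x\in\{0,1\}^{\le n}$ determines sets $Q_1,\dots,Q_q$, thresholds $0\le t_i\le|Q_i|+1$, and an evaluator $g:\{-1,1\}^q\to\{-1,1\}$. The answer to query $i$ is the sign of the odd integer

$$a_i=2|Q_i\cap S|-2t_i+1.$$

Choose a polynomially bounded $m=2^\ell\ge4$ with $|Q_i|\le m/4$ for all $x$ and $i$. Then $1\le|a_i|\le m$. Let $h=\lceil\log 2q\rceil$, and define

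$$A(y)=\prod_{j=0}^{\ell}(y+2^j)^{2h},\qquad F_x=\sum_{z\in\{-1,1\}^q}g(z)\prod_{i=1}^qA(z_ia_i).$$

If $1\le y\le m$, some $2^j$ lies in $[y,2y)$. Hence $0\le A(-y)\le9^{-h}A(y)\le A(y)/(2q)$. Since $(1+1/(2q))^q<2$, the term of $F_x$ indexed by the true answers exceeds all the others combined in absolute value. Thus $F_x$ is a nonzero integer whose sign decides whether $x\in L$.

Expand $F_x$ as a multilinear polynomial in the oracle bits. Its degree is at most $D=2h(\ell+1)q$, and the absolute values of its coefficients sum to at most $W=2^q(3m)^D$. So $F_x=\langle\phi(x),v\rangle$, where the coefficient vector $\phi(x)$ is computable in time $2^{o(n)}$ without the oracle, and $v$ lists the values of the monomials of degree at most $D$.

Let $\mathcal C_n$ consist of the concepts obtained from oracles with at most $s=2^{\lceil n^\epsilon\rceil}$ members. For these oracles, $\|v\|_2^2\le(s+1)^D$. The perceptron convergence theorem [19] says that if $\|\phi(x)\|_2\le W$ and $|\langle\phi(x),v\rangle|\ge1$ for all $x$, the perceptron makes at most $W^2\|v\|_2^2$ mistakes. Here this is $2^{O(n^{\alpha+\epsilon}\log^3n)}=2^{o(n)}$. Storing only nonzero coordinates gives running time $2^{o(n)}$. Now apply (2.1) and Theorem 3.1. □

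## 5 Adaptive Reductions

We come to the main theorem.

**Theorem 5.1.** *If $0\le\beta\le\alpha$ and $\alpha+\beta<1$, then $\mathrm P_{(n^\alpha,n^\beta)}(\mathrm{DENSE}^c)$ has p-dimension 0.*

It follows from a finite learning bound.

**Lemma 5.2.** *Let $k=2^\ell\ge4$, $1\le q\le k$, and $0\le r\le q$ be integers. Suppose that on every example and every sequence of answers, a machine $M$ asks at most $q$ conjunctive or disjunctive queries, at most $r$ of them disjunctive. Suppose each query lists at most $k$ integers from $[1,2^k)$. Then the concepts*

$$\{x: M^S\text{ accepts }x\},\qquad S\subseteq[1,2^k),\quad|S|\le k,$$

*can be learned deterministically with $2^{O(q\ell+rq\ell^2)}$ mistakes in time $2^{O(q\ell+rq\ell^3)}$. Here a simulation of $M$ on given answers counts as one step, and the implied constants are absolute.*

*Proof of Theorem 5.1.* Increasing $\alpha$ and $\beta$ slightly, assume they are rational. Choose a rational $\epsilon>0$ with $\alpha+\beta+3\epsilon<1$. Let $M$ reduce $L$ to a nondense $S$ in time $p(n)$.

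For inputs of length at most $n$, put $q=\lceil n^\alpha\rceil$, $r=\lceil n^\beta\rceil$, and $\ell=\lceil n^\epsilon\rceil$. Make $M$ reject whenever it would exceed either query bound. Identify a string $w$ with the integer whose binary expansion is $1w$.

For large $n$, Lemma 5.2 applies and gives a concept class $\mathcal C_n$ learnable with time and mistake bound $2^{o(n)}$. By (2.1), $L_{\le n}\in\mathcal C_n$ infinitely often. Theorem 3.1 completes the proof. □

The next three subsections prove Lemma 5.2. A selector will fix the answers one at a time while shrinking a set of indices. The difficult case is a negative answer to a disjunctive query. It may be false for a few indices, and later shrinking may concentrate on exactly those indices.

We therefore maintain functions that are large on the bad indices, and remove the set where a function is large before it becomes a substantial fraction of what remains. Each removal lengthens the description of the selector. Random thresholds keep the number of removals small. This use of geometric distributions is inspired by the graph decompositions of Linial and Saks [13].

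### 5.1 The Selectors

Put

$$C=2k^2,\qquad B=k^{10},\qquad H=8q\ell,\qquad R=k^2B^H,\qquad G=B^{q+1+rH}.$$

We use two facts about primes. The $j$th prime is at most $j^2$ for $j\ge2$. Two distinct integers in $[1,2^k)$ are congruent modulo fewer than $k$ primes.

Let $N\ge G$ be a power of two, and let $x_1,\dots,x_N$ be examples. A *run* maintains a sequence $z$ of answers, a set $P\subseteq\{1,\dots,N\}$, and a collection of functions $P\to[0,\infty)$. Initially $z$ is empty, $P$ contains all indices, and there are no functions. Functions are restricted whenever $P$ shrinks. We write $\operatorname{avg}_Xf$ for the average of $f$ on $X$.

Each round has three steps. Within a step, $|P|$ means the size at the beginning of that step.

**Step 1.** Choose one of four actions: accept, reject, ask a conjunctive query, or ask a disjunctive query. Keep the first $|P|/4$ indices $t\in P$ for which $M$, on input $x_t$ after answers $z$, takes this action next.

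If the action is to accept or reject, the run ends, selecting $P$ with the corresponding label. Otherwise let $Q_t$ be the query for index $t$.

**Step 2, conjunctive case.** Consider the residue classes modulo the first $k^2$ primes. There are at most $k^6$ of them. An index $t\in P$ *hits* a class if $Q_t$ meets it. Put $T=|P|/(2k^6)$, and make one of two moves.

- **(C0)** Choose a class and keep the first $T$ indices that hit it. Append "no" to $z$.
- **(C1)** Discard every index that is among the first $T$ to hit some class. Keep the first $|P|/2$ of the others. Append "yes" to $z$.

**Step 2, disjunctive case.** Put $T=|P|/B^H$. The *occurrences* of an integer $w$ are the indices $t\in P$ with $w\in Q_t$, in increasing order. For $i\ge0$, the *block* $P(w,i)$ consists of the occurrences whose rank lies in $(2^iT,2^{i+1}T]$. It is *full* if it has $2^iT$ elements. Make one of two moves.

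- **(D1)** Replace $P$ by a full block. Append "yes" to $z$.
- **(D0)** Keep $P$ and append "no" to $z$. Replace each existing function $f$ by

$$f+C\sum_{P(w,i)\text{ full}}\big(\operatorname{avg}_{P(w,i)}f\big)\,\mathbf 1_{P(w,i+1)}.\tag{5.1}$$

  Then create a new function for each residue class modulo one of the first $R$ primes. It is the indicator of the set of indices that are among the first $2T$ occurrences of some member of the class.

**Step 3.** Choose a possibly empty list of *cuts*. A cut is a pair $(f,B^{-j})$, where $f$ is one of the functions and $0\le j<H$. It discards all $t$ with $f(t)\ge B^{-j}$. Keep the first $|P|/2$ indices that survive all the cuts.

A *plan* records the choices for a run with at most $q$ queries, at most $r$ disjunctive queries, and at most $11r\ell$ cuts in total. In move (D1), the integer $w$ is named by its position in the order in which integers reach their $T$th occurrence, with ties broken by value. There are at most $kB^H$ such names, and a full block has $i<\log B^H=10H\ell$.

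A conjunctive move thus has at most $B$ possibilities, and a disjunctive move has at most $B^{H+1}$. A cut is specified by its round, the round and residue class that created its function, and $j$. This gives at most $q^2R^3H\le B^{3H+2}$ possibilities. Hence the number $K$ of plans is independent of $N$ and satisfies

$$\log K=O(q\ell+rH\ell+rH\ell^2)=O(q\ell+rq\ell^3).\tag{5.2}$$

A plan determines the intended size of $P$ at every step. A conjunctive round divides it by at most $16k^6\le B$, a disjunctive round by at most $8B^H\le B^{H+1}$, and the last step by 4. So all intended sizes and all values of $T$ are powers of two, and are at least $N/G$.

To apply a plan to an arbitrary sequence, use the intended sizes in place of $|P|$, and keep all eligible indices whenever there are too few. Then every membership decision and function value at index $t$ depends only on $x_1,\dots,x_t$. For (D1), this holds because $w$ receives its name before any of its blocks begins. For (5.1), it holds because $P(w,i)$ is complete before $P(w,i+1)$ begins. The other operations only count earlier indices.

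Each plan is therefore a selector. Only the functions that it cuts need to be computed, so it can be evaluated in time $\mathrm{poly}(N)$.

### 5.2 A Nearly Monochromatic Run

Fix $S$ with $|S|\le k$, and fix $x_1,\dots,x_N$. We now use knowledge of $S$ to choose a run, ignoring for the moment the limit on cuts.

For each pair $u=(e,w)\in\{1,\dots,q\}\times S$, fix a threshold

$$\theta_u\in\{B^{-j}:0\le j<H\}.$$

There are at most $k^2$ such pairs.

If round $e$ uses (D0), we associate one of the new functions with $u=(e,w)$. There are at most $k|P|$ pairs $(t,w')$ with $t\in P$ and $w'\in Q_t\setminus\{w\}$. Each satisfies $w'\equiv w$ modulo fewer than $k$ primes. So for one of the first $R$ primes, at most $k^2|P|/R=T$ of these pairs satisfy the congruence.

Take the least such prime, and let $f_u$ be the function created for the class of $w$. At its creation, $f_u$ equals 1 on the first $2T$ occurrences of $w$, and

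$$\operatorname{avg}_Pf_u\le3T/|P|=3B^{-H}.\tag{5.3}$$

The only cuts we make have the form $(f_u,\theta_u)$. We call $u$ *active* from the creation of $f_u$ until its cut is made.

An index $t\in P$ is *spoiled* if, when $M$ runs on $x_t$ with answers $z$, one of those answers is false for $S$. We maintain two invariants at the start of each round.

- **(a)** Every spoiled $t\in P$ has $f_u(t)\ge\theta_u$ for some active $u$.
- **(b)** Every active $u$ satisfies $B\operatorname{avg}_Pf_u<\theta_u$.

Both hold initially. In Step 1, choose a most frequent action, breaking ties in a fixed way. Averages increase by a factor of at most 4.

If the run ends here, then by (a), (b), and Markov's inequality, the fraction of spoiled indices is at most $4k^2/B\le1/4$. The label is correct on all other selected indices.

Otherwise we choose Step 2 so that it preserves (a) and establishes

$$C\operatorname{avg}_Pf_u<\theta_u\quad\text{for every active }u.\tag{5.4}$$

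For a previously active $u$, it suffices that Step 2 increase the average by a factor of at most $2k^6$, because $4\cdot2k^6\cdot C=16k^8\le B$.

*Conjunctive case.* Call a residue class *empty* if it misses $S$. An integer outside $S$ is congruent to a member of $S$ modulo fewer than $k^2$ primes. Therefore $Q_t\subseteq S$ if and only if $t$ hits no empty class.

If some empty class is hit at least $T$ times, use (C0) with the first such class. Otherwise use (C1). It initially discards at most $k^6T=|P|/2$ indices, including every index that hits an empty class. In both cases the new answer is true throughout the new $P$, and averages grow by a factor of at most $2k^6$.

*Disjunctive case.* Suppose that some full block $P(w,i)$ with $w\in S$ satisfies

$$C\operatorname{avg}_{P(w,i)}f_u<\theta_u\quad\text{for every active }u.\tag{5.5}$$

Use (D1) with the first such block. The new answer is true throughout it, and (5.4) holds.

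If there is no such block, use (D0). To check (a), note that old functions only increase, and that a newly spoiled $t$ is an occurrence of some $w\in S$.

- If $t$ is among the first $2T$ occurrences, the new function associated with $w$ has value 1 at $t$, which is at least its threshold.
- Otherwise $t\in P(w,i+1)$ for a full block $P(w,i)$. Some previously active $u$ violates (5.5) on this block, so (5.1) gives $f_u(t)\ge\theta_u$.

To check (5.4), observe that $|P(w,i+1)|\le2|P(w,i)|$ whenever $P(w,i)$ is full, and that each index lies in at most $k$ blocks. Hence (5.1) multiplies the average of an old function by at most $1+2Ck\le2k^6$. For a new function, (5.3) gives $C\operatorname{avg}_Pf_u<B^{1-H}\le\theta_u$.

*Cuts.* Let $y_u=\operatorname{avg}_Pf_u$ at the beginning of Step 3. Cut exactly those active $u$ for which

$$\theta_u\le2By_u.\tag{5.6}$$

By (5.4), these cuts discard a fraction at most $\sum_u y_u/\theta_u\le k^2/C=1/2$ of $P$. Thus enough indices remain.

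Averages at most double in this step, so (b) holds for every $u$ that stays active. Invariant (a) also survives, since a spoiled index whose witness $u$ is cut has been discarded.

For every choice of thresholds, then, the run selects at least $N/G$ indices, and its label is correct on at least $3/4$ of them.

### 5.3 Bounding the Number of Cuts

**Lemma 5.3.** *For some choice of thresholds, the run of Section 5.2 makes at most $11r\ell$ cuts.*

*Proof.* If $r=0$, no functions are created, so assume $r\ge1$. Put $\rho=1-1/(2q)$. Choose independent bits $\xi_{u,j}$, for $0\le j<H$, with $\Pr[\xi_{u,j}=1]=\rho^j$. Let $\theta_u=B^{-j}$ for the largest $j$ with $\xi_{u,j}=1$. This exists because $\xi_{u,0}=1$.

The *trace* of a run lists its disjunctive moves, padded with (D0) to length $r$. Each entry is (D0) or a pair $(w,i)$ with $w\in S$ and $i<10H\ell$. There are at most $(1+10kH\ell)^r\le B^r$ traces.

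Fix a trace $\tau$. Its *replay* follows Section 5.2, except that it takes the disjunctive moves from $\tau$ without testing (5.5). It aborts if $\tau$ names a block that is not full.

The replay looks at the random bits only in Step 3. For each active $u$ in turn, it exposes the previously unexposed bits $\xi_{u,j}$ with $B^{-j}\le2By_u$, in decreasing order of $j$, stopping at the first 1. An exposed bit is called *forced* if $B^{-j}\le Cy_u$, and *free* otherwise.

- If a forced bit is 1, the replay aborts.
- If a free bit is 1, then $\theta_u=B^{-j}$ is now known, and $u$ is cut.
- If no 1 is found, $u$ stays active.

A replay that does not abort satisfies (5.4) and cuts according to (5.6), so all its steps are defined. The actual run satisfies (5.4). It therefore coincides with the replay of its own trace, and that replay does not abort.

For a given $u$, each round exposes at most one free bit, because $(Cy_u,2By_u]$ contains at most one power of $B$. Altogether, the exposed bits of $u$ have indices $J\le j<H$ for some $J\le H$, and at most $q$ of them are free. Thus

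$$\sum_{\rm forced}\rho^j-\sum_{\rm free}\rho^j\ \ge\ 2q(\rho^J-\rho^H)-2q\rho^J\ =\ -2q\rho^H.$$

Since $\rho^H\le e^{-4\ell}\le k^{-4}$, summing over the at most $k^2$ pairs $u$ gives

$$\sum_{\text{all forced}}\rho^j-\sum_{\text{all free}}\rho^j\ge-1.\tag{5.7}$$

Start with $Z=1$. Whenever the replay exposes a bit $\xi$ that has probability $p$ of being 1, multiply $Z$ by

$$(1-\xi)e^{p}\ \text{ if the bit is forced},\qquad 2^{\xi}e^{-p}\ \text{ if it is free}.$$

Which bit is exposed next, and whether it is forced, are determined by the bits already exposed. The two factors have conditional expectations $(1-p)e^p\le1$ and $(1+p)e^{-p}\le1$. Hence the final value of $Z$ has expectation at most 1.

If the replay finishes without aborting and makes $\nu$ cuts, then (5.7) gives $Z\ge2^\nu/e$. By Markov's inequality, the probability that it does so with $\nu\ge10r\ell+2$ is at most $e/(4B^r)$.

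A union bound over the traces shows that the actual run makes at least $10r\ell+2$ cuts with probability at most $e/4<1$. So some thresholds give at most $10r\ell+1\le11r\ell$ cuts. □

*Proof of Lemma 5.2.* Let $N$ be the least power of two with $N\ge8G\log K$. Then $\log N=O(q\ell+rq\ell^2)$. By Section 5.2 and Lemma 5.3, the $K$ plans satisfy the hypothesis of Lemma 3.2. The running time follows from (5.2). The learner enumerates all plans, so it is deterministic. □

### 5.4 Consequences

A query to a language in $\mathrm P_{\rm c}(S)$ is one conjunctive query to $S$, and likewise for $\mathrm P_{\rm d}(S)$. Taking $\beta=0$ and $\beta=\alpha$ in Theorem 5.1 gives the following.

**Corollary 5.4.** *The class $\mathrm P_{n^\alpha\text{-T}}(\mathrm P_{\rm c}(\mathrm{DENSE}^c))$ has p-dimension 0 for all $\alpha<1$. The class $\mathrm P_{n^\alpha\text{-T}}(\mathrm P_{\rm d}(\mathrm{DENSE}^c))$ has p-dimension 0 for all $\alpha<1/2$.*

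The theorem also applies to ordinary Turing reductions with no bound on the number of queries.

**Corollary 5.5.** *Fix one of the following conditions and an exponent in its range. The languages that reduce to a nondense set by a polynomial-time Turing reduction satisfying that condition form a class of p-dimension 0.*

1. *At most $n^\alpha$ answers are negative, where $\alpha<1$.*
2. *At most $n^\alpha$ answers are positive, where $\alpha<1/2$.*
3. *The sequence of answers changes value at most $n^\alpha$ times, where $\alpha<1/2$.*

*Proof.* From any point of the computation, simulate the reduction with all remaining answers positive, obtaining queries $w_1,\dots,w_m$. Binary search with $O(\log n)$ conjunctive queries to prefixes of this list finds the first $w_i\notin S$, or shows that there is none. This advances the true computation through its next negative answer, or to its end. Symmetrically, $O(\log n)$ disjunctive queries advance it through its next positive answer.

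Each of the three conditions therefore permits a simulation with $O(n^\alpha\log n)$ set queries. Under the first condition, all of them are conjunctive. Apply Theorem 5.1 with a slightly larger exponent. □

Since $\dim_{\rm p}(\mathrm E)=1$, none of these classes contains E.

**Corollary 5.6.** *Every set that is hard for E under one of the reducibilities in Theorem 4.1, Theorem 5.1, or Corollary 5.5 is dense.*

For sparse sets we can allow more queries. The first part of the next theorem extends [10, Theorem 5.4].

**Theorem 5.7.** *The classes $\mathrm P_{o(n/\log n)\text{-T}}(\mathrm P_{\rm c}(\mathrm{SPARSE}))$ and $\mathrm P_{o(\sqrt{n/\log^3n})\text{-T}}(\mathrm P_{\rm d}(\mathrm{SPARSE}))$ have strong p-dimension 0.*

*Proof.* For a given reduction to a sparse set, take $\ell=\lceil a\log n\rceil$ in Lemma 5.2, with $a$ a sufficiently large constant. Use $q=\lceil\delta n/\log n\rceil$ and $r=0$ in the first case, and $q=r=\lceil\delta\sqrt{n/\log^3n}\rceil$ in the second.

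For a small enough rational $\delta>0$, the time and mistake bounds are $O(2^{n/2})$. The target belongs to the concept class for all large $n$, so the strong form of Theorem 3.1 applies. □

## 6 Hard Sets for NP

The same bounds strengthen the density consequences of the hypothesis $\dim_{\rm p}(\mathrm{NP})>0$ obtained in [10, Theorem 6.1].

**Theorem 6.1.** *Assume $\dim_{\rm p}(\mathrm{NP})>0$. Every set that is hard for NP under one of the reducibilities in Corollary 5.6 is dense. No sparse set is hard for NP under either reducibility in Theorem 5.7.*

*Proof.* A counterexample would place NP inside a class of p-dimension 0. □

## 7 Conclusion

Hitchcock's theorem holds, with the same range of exponents, when every query is replaced by a conjunction. We have not increased the number of unrestricted membership queries beyond $n^\alpha$.

The natural remaining conjecture is that $\mathrm P_{n^\alpha\text{-T}}(\mathrm P_{\rm d}(\mathrm{DENSE}^c))$ has p-dimension 0 for every $\alpha<1$. We have proved it for $\alpha<1/2$, and we have proved its nonadaptive version in full. The loss in the adaptive case comes from Lemma 5.3, where each round may expose a free bit of every threshold. This leads us to take $H$ proportional to $q$, and each positive disjunctive answer can then shrink the selected set by a factor of $B^H$.

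## References

1. K. B. Athreya, J. M. Hitchcock, J. H. Lutz, and E. Mayordomo. Effective strong dimension in algorithmic information and computational complexity. *SIAM J. Comput.* 37, 2007.
2. R. Beigel. Perceptrons, PP, and the polynomial hierarchy. *Computational Complexity* 4, 1994.
3. R. Beigel, N. Reingold, and D. Spielman. PP is closed under intersection. *J. Comput. System Sci.* 50, 1995.
4. A. Blum. Empirical support for Winnow and Weighted-Majority algorithms: Results on a calendar scheduling domain. *Machine Learning* 26, 1997.
5. H. Buhrman, E. Hemaspaandra, and L. Longpré. SPARSE reduces conjunctively to TALLY. *SIAM J. Comput.* 24, 1995. The empty-class test in Section 5.2 is a version of their encoding, with primes in place of polynomials.
6. A. Chattopadhyay and N. S. Mande. A short list of equalities induces large sign rank. *FOCS*, 2018.
7. L. Fortnow and N. Reingold. PP is closed under truth-table reductions. *Inform. and Comput.* 124, 1996.
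8. B. Fu. With quasilinear queries EXP is not polynomial time Turing reducible to sparse sets. *SIAM J. Comput.* 24, 1995.
9. R. C. Harkins and J. M. Hitchcock. Dimension, halfspaces, and the density of hard sets. *Theory Comput. Syst.* 49, 2011.
10. J. M. Hitchcock. Online learning and resource-bounded dimension: Winnow yields new lower bounds for hard sets. *SIAM J. Comput.* 36, 2007. Theorem numbers refer to arXiv:cs/0512053.
11. J. M. Hitchcock, A. Sekoni, and H. Shafei. Counting martingales for measure and dimension in complexity classes. arXiv:2508.07619, 2025.
12. R. Impagliazzo and R. Williams. Communication complexity with synchronized clocks. *CCC*, 2010.
13. N. Linial and M. Saks. Low diameter graph decompositions. *Combinatorica* 13, 1993.
14. N. Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. *Machine Learning* 2, 1988.
15. J. H. Lutz. Dimension in complexity classes. *SIAM J. Comput.* 32, 2003.
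16. J. H. Lutz and E. Mayordomo. Measure, stochasticity, and the density of hard languages. *SIAM J. Comput.* 23, 1994.
17. J. H. Lutz and Y. Zhao. The density of weakly complete problems under adaptive reductions. *SIAM J. Comput.* 30, 2000.
18. D. J. Newman. Rational approximation to $|x|$. *Michigan Math. J.* 11, 1964.
19. A. B. J. Novikoff. On convergence proofs on perceptrons. *Symposium on the Mathematical Theory of Automata*, 1962.
20. O. Watanabe. Polynomial time reducibility to a set of small density. *Structure in Complexity Theory*, 1987.
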